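# A short proof of the linear-time shortcut for closed testing with sum tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Chen, Katsevich, Goeman and Ramdas proved that, for local tests based on sums, the closed-testing bound on the number of false discoveries in any set can be computed in linear time from sorted scores. Their proof checks four invariants along five routes through a pair of nested loops. We compute the bound with a single loop and one counter. The correctness proof rests on the fact that an integer that falls by at most one at a time cannot skip a value. We also give a short proof for the original algorithm, so the theorem is recovered exactly as stated.

## 1. The theorem and what is new

### Setting

Write $[i]=\{1,\dots,i\}$, with $[0]=\varnothing$. Hypotheses $H_1,\dots,H_m$ have sorted test scores $T_1\ge\dots\ge T_m$. Given a nondecreasing real function $h$ and critical values $C(a,\alpha)$, put

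$$x_i=h(T_i),\qquad c_a=C(a,\alpha),\qquad x(J)=\sum_{i\in J}x_i .$$

We call $x_i$ the *score* of $i$. Thus $x_1\ge\dots\ge x_m$. Ties and negative scores are allowed, and nothing is assumed about $c_1,\dots,c_m$.

The local test rejects a nonempty set $J\subseteq[m]$ if $x(J)\le c_{|J|}$. All other sets, including $\varnothing$, are called *accepted*. Closed testing [5] rejects a set if no accepted set contains it.

Fix $S\subseteq[m]$ and let $s=|S|$. The simultaneous upper confidence bound $e=\overline e_\alpha(S)$ on the number of false discoveries in $S$ is the size of the largest subset of $S$ that closed testing does not reject [2, 3]. These subsets are exactly the subsets of the sets $K\cap S$ with $K$ accepted. Hence

$$e=\max\{|K\cap S| : K\text{ is accepted}\}.\tag{1}$$

As in [6], an arithmetic operation, a comparison, or an evaluation of $h$ or $C$ has unit cost.

### Statement

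Let $S_k$ consist of the $k$ smallest indices in $S$, which carry its $k$ largest scores. Set $S_{s+1}=S$. We call the following algorithm the *sweep*.

```
k ← 0
for i = m, m−1, ..., 0:
    J ← [i] ∪ S_{k+1}
    if J is accepted:  k ← |J ∩ S|
return k
```

**Theorem.** For all sorted scores, all critical values and every $S\subseteq[m]$:

- **(a)** the sweep returns $\overline e_\alpha(S)$ in $O(m)$ operations;
- **(b)** Algorithm 1 of [6], reproduced in Section 4, returns $\overline e_\alpha(S)$ in $O(m)$ operations.

Part (b) is the main shortcut theorem of Tian et al. [6, Theorem 2]. Either part proves that the bound is computable in linear time. The two proofs are independent apart from the elementary lemma in Section 2, and neither uses an outside result. The Gaussian calibration and power results of [6] are a separate subject and are not treated here.

### Previous results

Goeman and Solari [3, Appendix A] observed that, for monotone symmetric local tests, only least favourable sets need to be tested. This reduces the work to about $m^2$ tests. Our lemma is their observation, and we reprove it. The same principle underlies several later results:

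- Dobriban [1] gave a shortcut for familywise error control.
- Vovk and Wang [8] gave a linear-time algorithm for one row of the discovery matrix for averages of e-values.
- Vesely, Finos and Goeman [7] treated permutation sum tests, using binary search on the overlap with $S$.
- He, Zhao, Sun and Xia [4, Appendix A.3] gave an exact algorithm for monotone symmetric tests. It takes $O(m^2)$ time per query for their tests, which cost $O(m)$ each.

The $O(m)$ bound for arbitrary sum tests and arbitrary $S$ is due to Tian et al. Their proof [6, Appendix C] is the only one I know of. It maintains, for each size $a$ in turn, the largest sum of a set of size $a$ having at least a prescribed overlap with $S$. This requires a running sum, an auxiliary counter and sentinel values. Their correctness is established by an induction with four invariants and five cases.

### What is new

The sweep indexes least favourable sets by a cutoff $i$ instead of by their size. Each tested set is then given by an explicit formula, so there is no running optimum to maintain. The one thing to prove is that the sweep cannot jump over the size of an optimal set. To my knowledge, this algorithm and its proof are new.

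For part (b), we treat the upper sentinel of the original algorithm as an extra element of the ground set. The five routes then reduce to two elementary moves on one set. This also covers a case of tied scores that the original case analysis omits.

As a by-product, Section 5 shows that $m$ local tests suffice for every monotone symmetric test, and that this number is optimal.

## 2. Least favourable sets

For $k\le s$, call a set $J$ *$k$-greedy* if $S_k\subseteq J$ and no element outside $J$ has a larger score than an element of $J\setminus S_k$. In other words, $J$ consists of $S_k$ and some number of the highest-scoring remaining elements. For example, $[i]\cup S_k$ is $k$-greedy.

**Lemma.** If $J$ is $k$-greedy, $|K|=|J|$ and $|K\cap S|\ge k$, then $x(J)\ge x(K)$.

*Proof.* If $K$ misses an element of $S_k$, then it contains an element of $S\setminus S_k$, and exchanging the two does not decrease $x(K)$. Repeating this, we may assume $S_k\subseteq K$. Then every element of $J\setminus K$ scores at least as much as every element of $K\setminus J$, and these two sets have the same size. ∎

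## 3. Proof of part (a)

**Correctness.** The counter $k$ never decreases, since $J\supseteq S_k$. By (1), it never exceeds $e$.

Suppose that $k$ stays below $e$ to the end. Fix an accepted set $K$ with $|K\cap S|=e$. Each tested set $J$ is $(k+1)$-greedy with $k+1\le e$. So, by the lemma,

$$\text{every tested set of size } |K| \text{ is accepted.}\tag{2}$$

From one round to the next, $J$ loses at most one element, namely $i$. After an acceptance it also gains an element, because the new $S_{k+1}$ has more elements than the old $J\cap S$. Thus $|J|$ starts at $m$, falls by at most one per round, and by (2) does not fall when it equals $|K|$. Therefore $|J|\ge|K|$ in every round.

In the last round $J=S_{k+1}$, so

$$|K|\le |J|=k+1\le e\le |K|.$$

Equality holds throughout. By (2), $J$ is accepted and $k$ becomes $e$, a contradiction.

**Running time.** In one pass, compute the counts $n_i=|S\cap[i]|$, the sums $U_p$ of the first $p$ scores in $S$, and the sums $V_q$ of the first $q$ scores outside $S$. In round $i$, put $p=\max\{n_i,\min(k+1,s)\}$ and $q=i-n_i$. Then

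$$|J\cap S|=p,\qquad |J|=p+q,\qquad x(J)=U_p+V_q .$$

So each of the $m+1$ rounds takes constant time. ∎

## 4. Proof of part (b)

Write $S=\{i_1<\dots<i_s\}$ and $[m]\setminus S=\{j_1<\dots<j_{m-s}\}$. Put $u_d=x_{i_d}$ and $v_d=x_{j_d}$. Let $v_0=x_1$, and let all entries past the end of either list equal $x_m-1$. These are the sentinel values of [6], written so that they also make sense when $S$ or its complement is empty.

Here is Algorithm 1 of [6], with its two steps labelled.

```
k ← 1;  b ← −1;  Q ← 0
for a = 1, ..., m:
    (Grow)  if u_{k+b+1} ≥ v_{a−k−b} or a = 1:
                Q ← Q + u_{k+b+1};  b ← b + 1
            else:
                Q ← Q + v_{a−k−b}
    while k ≤ min(s, a) and Q > c_a:
        (Raise)  if b > 0:  b ← b − 1
                 else:      Q ← Q + u_{k+1} − v_{a−k}
                 k ← k + 1
return k − 1
```

There are $m$ Grow steps and at most $s$ Raise steps, so the running time is $O(m)$.

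For correctness, adjoin an element $j_0=0$, outside $S$, with the maximal score $v_0$. Start with $B=\{j_0\}$. Whenever the algorithm adds a score to $Q$ or subtracts one, insert or delete the corresponding element of $B$. Thus $Q=x(B)-v_0$.

We claim that after every step, as long as $k\le s$,

$$B=S_{k+b}\cup\{j_0,\dots,j_{a-k-b}\}\quad\text{is a $k$-greedy subset of $\{0,\dots,m\}$ of size $a+1$.}\tag{3}$$

The list of $j$'s may be empty. After the first step $B=\{i_1,j_0\}$, so (3) holds. Each later step preserves it:

- **Grow** compares the first unused entries of the two sorted lists and takes a larger one. Since $|B|=a\le m$ beforehand, some element is unused, so padding is never chosen. The step therefore inserts a highest-scoring element outside $B$, which keeps $B$ $k$-greedy.
- **Raise**, for $k<s$, leaves $B$ unchanged if $b>0$, that is, if $B$ already contains $i_{k+1}$. Otherwise it replaces $j_{a-k}$, a lowest-scoring element of $B\setminus S_k$, by $i_{k+1}$. Either way the result is $(k+1)$-greedy.

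Now consider the while condition at a moment when $k\le\min(s,a)$. Then

$$Q=\max\{x(K):K\subseteq[m],\ |K|=a,\ |K\cap S|\ge k\}.$$

Indeed, the lemma applied to $B$ and $K\cup\{0\}$ gives $Q\ge x(K)$. If $0\in B$, equality holds for $K=B\setminus\{0\}$. If $0\notin B$, greediness forces every element of the nonempty set $B\setminus S_k$ to have score $v_0$, and we delete one of those instead.

Hence the while condition holds exactly when some accepted set of size $a$ has at least $k$ elements in $S$. For $k>\min(s,a)$ this is also true, since both statements are false.

By (1), $k$ is therefore raised only when $k\le e$. If $e>0$, then when $a$ is the size of a maximizer in (1), the while loop cannot stop until $k>e$. So the algorithm ends with $k=e+1$ and returns $e$. ∎

**Relation to the original proof.** Greediness is what the two order invariants in [6] express, and the last paragraph above follows their closing argument. The saving comes from the extra element. It makes (3) valid even when $k=a+1$, so single steps can be checked in place of routes through the code.

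It also handles all ties. Take $x=(1,1,1,0)$, $S=\{1,2,3\}$ and $c_1=0$. The algorithm reaches the while condition with $a=k=2$ and $b=1$. None of the five routes in [6, Appendix C] covers this transition, and invariant (iii) there would refer to the undefined entry $v_{-1}$. In the proof above, this is the case $0\notin B$.

## 5. The exact number of local tests

This section is not needed for the theorem. Call a family of local tests *monotone symmetric* if an accepted set stays accepted when one of its elements is replaced by an outside element of equal or larger score. Sum tests have this property.

**Corollary.** Let $S\ne\varnothing$. For every monotone symmetric family, $\overline e_\alpha(S)$ can be computed with $m$ local tests. No deterministic algorithm that accesses the family only through test outcomes can always use fewer, even for sum tests.

*Proof.* The proof of the lemma turns $K$ into $J$ by replacements of the kind just described. So (2) holds, and the sweep is correct for every such family.

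Now omit the round $i=i_1$, leaving $m$ rounds. Since $i_1$ belongs to every tested set, the first tested set is still $[m]$, and $J$ still loses at most one element between consecutive rounds. The last round is still $i=0$. The correctness proof in Section 3 therefore applies.

For the lower bound, choose critical values that reject every nonempty set, so that $e=0$. An algorithm making fewer than $m$ tests examines no set of some size $a\in[m]$. Lower $c_a$ until all sets of size $a$ are accepted. The algorithm sees the same outcomes, but now $e=\min(a,s)>0$. ∎
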